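\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\gd}{\mathsf{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tM}{\widetilde M}

\title[A Sharp Threshold for Almost Abelian Fundamental Groups]{A Sharp Threshold for Almost Abelian Fundamental Groups under a Bakry-Emery Ricci Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

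\begin{document}

\begin{abstract}
Let $(M^n,g,e^{-f}\dvol_g)$ be a closed smooth metric measure space, normalized by $\min f=0$, with diameter at most $1$ and weighted volume at least $v\in(0,1]$. We prove that $\pi_1(M)$ is almost abelian if $\Ric_f\geq -c(n)v^2$. No upper bound on $f$ is assumed, and the exponent $2$ is optimal for every $n\geq 3$. More generally, if $\Ric_f\geq-\epsilon$ with $\epsilon\leq\epsilon_0(n)$, the weighted volume is at most $C(n)\epsilon^{(\gd-h)/2}/\omega$, where $\gd$, $h$ and $\omega$ are the growth degree, the Hirsch length and the minimal growth constant of $\pi_1(M)$. For each finitely generated torsion free nilpotent group, this bound is attained up to a dimensional factor as $\epsilon\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed connected Riemannian manifold, $n\geq2$, and let $f$ be a smooth function on $M$. The smooth metric measure space $(M^n,g,e^{-f}\dvol_g)$ has weighted volume $\vol_f(M)=\int_Me^{-f}\dvol_g$ and Bakry-Emery Ricci tensor
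$$\Ric_f=\Ric+\Hess f.$$
Adding a constant to $f$ rescales the weighted volume without changing $\Ric_f$. We therefore work with
$$\V(M)=e^{\min f}\vol_f(M),$$
which is the Riemannian volume when $f$ is constant.

By a theorem of Cheeger and Gromoll \cite{CG}, a closed manifold with $\Ric\geq0$ has almost abelian fundamental group, that is, some subgroup of finite index is abelian. Nilmanifolds show that this fails for almost nonnegative Ricci curvature. A volume bound restores it: building on work of Wei \cite{Wei}, Yun \cite{Yun} proved that $\pi_1(M)$ is almost abelian if $\diam(M)\leq D$, $\vol(M)\geq v$ and $\Ric\geq-\epsilon(n,D,v)$. Jaramillo \cite[Theorem 1.3]{Jar} obtained the same conclusion for smooth metric measure spaces with
$$|f|\leq k,\qquad \diam(M)\leq D,\qquad \vol_f(M)\geq v,\qquad \Ric_f\geq-\epsilon(n,D,v,k).$$
Later, Kapovitch and Lott \cite[Theorem 1.7]{KL} bounded the index of the abelian subgroup in the unweighted case, and Galloway, Khuri and Woolgar \cite[Theorem 1.4]{GKW} gave a version for vector fields which need not be gradients.

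These results are proved by splitting the limit of a contradicting sequence, so they do not say how much negative curvature a given volume allows. Our first theorem answers this question up to a dimensional constant. It also removes the upper bound on $f$.

\begin{thm}\label{Abelian}
For each $n$ there are $c,C>0$ with the following property. Let $D>0$ and $0<v\leq1$, and suppose that $(M^n,g,e^{-f}\dvol_g)$ satisfies
$$\diam(M)\leq D,\qquad \V(M)\geq vD^n,\qquad \Ric_f\geq-\frac{c\,v^2}{D^2}.$$
Then $\pi_1(M)$ is almost abelian. Its finite subgroups have order at most $C/v$, and it contains a subgroup $\Z^h$, $h\leq n$, of index at most $Cv^{-\max\{h,1\}}$.
\end{thm}

Thus in Jaramillo's theorem one may replace $|f|\leq k$ by $f\geq-k$ and take
$$\epsilon=c(n)D^{-2}\min\{1,e^{-k}vD^{-n}\}^2.$$

Theorem \ref{Abelian} is the first case of an inequality which covers all rates of collapse. A finitely generated almost nilpotent group $\Gamma$ has a finite index subgroup which is a lattice in a simply connected nilpotent Lie group $N$. Let $\fn=\fn_1\supset\fn_2\supset\cdots$ be the lower central series of the Lie algebra of $N$, and put $r_j=\dim\fn_j/\fn_{j+1}$. The Hirsch length, the growth degree and the minimal growth constant of $\Gamma$ are
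$$h=\sum_jr_j,\qquad \gd=\sum_jjr_j,\qquad \omega(\Gamma)=\inf_S\,\liminf_{m\to\infty}\frac{\#S^m}{m^{\gd}},$$
where $S$ runs over the finite symmetric generating sets containing $1$. The group is almost abelian exactly when $\gd=h$.

\begin{thm}\label{Volume}
For each $n$ there are $\epsilon_0,C>0$ with the following property. Suppose that $(M^n,g,e^{-f}\dvol_g)$ satisfies
\begin{equation}\label{hyp}
\diam(M)\leq D,\qquad \Ric_f\geq-\epsilon,\qquad 0<\epsilon D^2\leq\epsilon_0.
\end{equation}
Then $\Gamma=\pi_1(M)$ is almost nilpotent, $h\leq n$, $\omega(\Gamma)\geq1/C$, and
\begin{equation}\label{main}
\frac{\V(M)}{D^n}\leq\frac{C}{\omega(\Gamma)}\,(\epsilon D^2)^{(\gd-h)/2}.
\end{equation}
Moreover, every ball of radius $r\geq D$ in the universal cover $\tM$ satisfies
\begin{equation}\label{cover}
e^{\min f}\vol_fB(x,r)\leq C\,D^{n-h}r^h(1+\sqrt\epsilon\,r)^{\gd-h}.
\end{equation}
\end{thm}

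For constant $f$, almost nilpotency and the bound $h\leq n$ are known from Kapovitch and Wilking \cite{KW}; see also \cite{BGT}. The content of Theorem \ref{Volume} is \eqref{main} and \eqref{cover}. To our knowledge these inequalities, and the threshold in Theorem \ref{Abelian}, are new even for constant $f$. The usual comparison of the growth of $\Gamma$ with Bishop's inequality leads to the exponent $(\gd-n)/2$, which says nothing when $\gd\leq n$.

\begin{cor}\label{Step}
There is $c=c(n)>0$ such that, if $s\geq1$ is an integer, $0<v\leq1$, $\diam(M)\leq D$, $\V(M)\geq vD^n$ and $\Ric_f\geq-c\,v^{4/(s(s+1))}D^{-2}$, then $\pi_1(M)$ has a finite index subgroup which is nilpotent of step at most $s$.
\end{cor}

We deduce these results by comparing $\tM$ with a nilpotent Lie group at every scale above $D$. Nilpotent models built from approximate groups appear in several works on collapsing; see for instance the recent paper of J. Wang \cite{JW} and its references. What we need in addition is a bound for the Lie bracket which is linear in $\sqrt\epsilon$.

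\begin{thm}\label{Model}
Assume \eqref{hyp} and let $p\in\tM$. There are a subgroup $\Gamma_0\leq\pi_1(M)$ of index at most $C=C(n)$, a simply connected nilpotent Lie group $N$ of dimension at most $n$ with a left invariant Riemannian metric, and a homomorphism $\rho$ with finite kernel from $\Gamma_0$ onto a lattice in $N$, such that
\begin{equation}\label{bracket}
|[x,y]|\leq C\sqrt\epsilon\,|x|\,|y|\qquad(x,y\in\fn),
\end{equation}
\begin{equation}\label{QI}
C^{-1}\dist(p,\gamma p)-CD\leq\dist_N(1,\rho(\gamma))\leq C\dist(p,\gamma p)+CD\qquad(\gamma\in\Gamma_0).
\end{equation}
\end{thm}

Our last theorem shows that \eqref{main} is sharp group by group, and that $\V(M)$ cannot be replaced by the larger quantity $\vol(M)$.

\begin{thm}\label{Sharp}
\begin{enumerate}
\item Let $\Gamma$ be a nontrivial finitely generated torsion free nilpotent group, and let $n=h$ or $n\geq h+2$. For all sufficiently small $\epsilon>0$ there is a closed Riemannian manifold $M^n$ with $\pi_1(M)=\Gamma$, $\diam(M)\leq1$, $\Ric\geq-\epsilon$ and
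$$\vol(M)\geq\frac{c(n)}{\omega(\Gamma)}\,\epsilon^{(\gd-h)/2}.$$
\item Let $Y$ be a nilmanifold of positive dimension. For every $\epsilon>0$ there are a metric and a potential on $M=S^2\times Y$ with $\diam(M)\leq1$, $\Ric_f\geq-\epsilon$ and $\vol(M)\geq1/\epsilon$.
\end{enumerate}
\end{thm}

The product of the integer Heisenberg group with $\Z^{n-3}$ has $\gd-h=1$, so the order $v^2$ in Theorem \ref{Abelian} is optimal for all $n\geq3$. Likewise, a filiform lattice of step $s+1$ has $h=s+2$ and $\gd-h=s(s+1)/2$, so the exponent in Corollary \ref{Step} is optimal for all $n\geq s+2$. Products of three-dimensional lens spaces with tori show that the bound $C/v$ for finite subgroups has the correct order.

\vspace{2mm}
\noindent{\bf Remark} The dimensional constants are not effective, because we use the structure theorem of Breuillard, Green and Tao. We do not claim that the exponent in the index bound of Theorem \ref{Abelian} is optimal.
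\vspace{2mm}

Section 2 contains two volume estimates which hold for every potential. In Section 3 we construct $N$ and $\rho$. In Section 4 we choose the metric on $N$ by Hodge theory and prove the key estimate \eqref{bracket}. Theorems \ref{Model}, \ref{Volume} and \ref{Abelian} are proved in Section 5, and the examples are given in Section 6.

\section{Volume Estimates for an Arbitrary Potential}

In Sections 2--5 we assume \eqref{hyp} and rescale so that $D=1$. The letters $c,C$ denote positive constants depending only on $n$, unless another dependence is indicated. The number $\epsilon_0(n)\leq1$ will be decreased finitely many times. We lift $g$ and $f$ to $\tM$ and write $d\mu=e^{-f}\dvol_g$. Fix $p\in\tM$. For $\gamma\in\Gamma=\pi_1(M)$ put
$$|\gamma|=\dist(p,\gamma p),\qquad \Gamma(r)=\{\gamma:|\gamma|\leq r\}.$$
The set $\Gamma(3)$ generates $\Gamma$. Since the Dirichlet domain of $p$ lies within distance $1$ of $p$,
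\begin{equation}\label{count}
\#\Gamma(r)\vol_f(M)\leq\mu(B(p,r+1)),\qquad \mu(B(p,r))\leq\#\Gamma(r+1)\vol_f(M).
\end{equation}

The first estimate comes from the comparison argument of Wei and Wylie \cite{WW} and Yang \cite{Yang}, centered at a minimum of $f$.

\begin{prop}\label{Abs}{\bf (Absolute Volume Estimate)}
If $f$ attains its minimum at $q\in\tM$, then
$$\mu(B(q,r))\leq Ce^{-\min f}r^ne^{\epsilon r^2/6}\qquad(r>0).$$
Consequently $\V(M)\,\#\Gamma(r)\leq C(r+2)^ne^{\epsilon(r+2)^2/6}$.
\end{prop}

\begin{proof}
Along a minimal geodesic from $q$, let $\mathcal A(r)$ be the Riemannian volume element in polar coordinates and let $m=(\log\mathcal A)'$. The Riccati inequality $m'+m^2/(n-1)\leq\epsilon+f''$ gives $(r^2m)'\leq n-1+r^2(\epsilon+f'')$. Integrating,
$$m-f'-\frac{n-1}r\leq\frac{\epsilon r}3-\Big(\frac2r\int_0^rf\Big)'.$$
A second integration yields
$$\log\frac{e^{-f(r)}\mathcal A(r)}{r^{n-1}}\leq f(q)-\frac2r\int_0^rf+\frac{\epsilon r^2}6\leq-f(q)+\frac{\epsilon r^2}6.$$
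This proves the first claim. For the second, choose $q$ within distance $1$ of $p$ and use \eqref{count}.
\end{proof}

For a relative estimate we use the heat semigroup $P_t$ of $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$ on $\tM$. Its kernel $p_t(x,y)$ with respect to $\mu$ is smooth, symmetric and $\Gamma$-invariant, and $P_t1=1$. The bound $\Ric_f\geq-\epsilon$ implies the reverse Poincar\'e inequality \cite[Theorem 4.7.2]{BGL} and the Harnack inequality of F.-Y. Wang \cite{FYW}: for bounded Borel $\phi$,
\begin{equation}\label{revP}
|\nabla P_t\phi|^2\leq\frac{\epsilon}{1-e^{-2\epsilon t}}\big(P_t(\phi^2)-(P_t\phi)^2\big),
\end{equation}
\begin{equation}\label{Harnack}
(P_t\phi(x))^2\leq P_t(\phi^2)(y)\exp\Big(\frac{\epsilon\dist(x,y)^2}{1-e^{-2\epsilon t}}\Big).
\end{equation}
We only use $0<t\leq1/\epsilon$, where $\epsilon/(1-e^{-2\epsilon t})\leq2/t$. Apply \eqref{revP} to compactly supported $\phi$ with $|\phi|\leq1$, one direction of an orthonormal basis at a time. By duality,
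\begin{equation}\label{kernel}
\int_{\tM}|\nabla_xp_t(x,y)|\,d\mu(y)\leq n\sqrt{2/t}.
\end{equation}
This way of recovering the dimension from a dimension free gradient estimate is used by Bamler \cite{Bam} for Ricci flows.

\begin{lem}\label{Displacement}
Let $\Gamma'\leq\Gamma$ have finite index and let $\nu$ be the weighted measure on $\tM/\Gamma'$, normalized to have mass $1$. Let $w$ be a smooth proper map from $\tM$ to a complete Riemannian manifold, equivariant for an isometric action of $\Gamma'$. For $0<t\leq1/\epsilon$ and $r>0$ there is $x\in\tM$ such that the set $E=\{y:\dist(w(x),w(y))<r\}$ satisfies
$$P_t1_E(x)\geq1-\frac{3n\sqrt t}r\int|dw|\,d\nu.$$
Here $|dw|$ is the operator norm.
\end{lem}

\begin{proof}
The function $\phi_x(y)=(1-\dist(w(x),w(y))/r)_+$ is Lipschitz with compact support, and $\phi_x\leq1_E$. The heat equation gives
$$1-P_t\phi_x(x)\leq\frac1r\int_0^t\int_{\tM}|dw|(y)\,|\nabla_yp_s(x,y)|\,d\mu(y)\,ds.$$
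Average over $x$ in a fundamental domain of $\Gamma'$. The integrand is invariant under the diagonal action, so we may instead let $y$ range over the fundamental domain and $x$ over $\tM$. By symmetry and \eqref{kernel}, the average is at most $r^{-1}\int|dw|\,d\nu\int_0^tn\sqrt{2/s}\,ds$.
\end{proof}

\begin{prop}\label{Doubling}{\bf (Doubling)}
There is $K=K(n)$ such that $\#\Gamma(5a)\leq K\,\#\Gamma(a)$ whenever $4\leq a\leq\epsilon^{-1/2}$.
\end{prop}

\begin{proof}
Put $r=a/2$ and $t=r^2/(36n^2)$. Lemma \ref{Displacement}, applied to the identity map, gives a ball $B=B(x,r)$ with $P_t1_B(x)\geq1/2$. After a deck transformation, $\dist(x,p)\leq1$. By \eqref{Harnack}, $P_t1_B\geq1/K$ on $B(x,11r)$ for some $K=K(n)$. Hence
$$\mu(B(x,11r))\leq K\int P_t1_B\,d\mu=K\mu(B).$$
Now use \eqref{count}, noting that $5a+2\leq11r$ and $r+2\leq a$.
\end{proof}

\section{Nilpotent Structure of the Fundamental Group}

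We use the basic theory of lattices in nilpotent Lie groups, as in \cite[Chapter II]{Rag}, and two standard facts. Let $G$ be a simply connected nilpotent Lie group of step at most $b$. Denote the lower central series of $G$ and of its Lie algebra $\fg$ by $G_j$ and $\fg_j$.

First, suppose that $\fg$ has a norm with $\|[x,y]\|\leq\kappa\|x\|\|y\|$. Let $\alpha$ be a piecewise smooth curve from $1$ to $z$, of length $\ell=\int\|\alpha^{-1}\alpha'\|$. The continuous Campbell-Baker-Hausdorff formula \cite{Str} expresses $\log z$ by iterated integrals of brackets of $\alpha^{-1}\alpha'$, with universal coefficients. It gives
\begin{equation}\label{BCH}
\log z=\int\alpha^{-1}\alpha'+\sum_{j=2}^by_j,\qquad y_j\in\fg_j,\qquad \|y_j\|\leq C(b)\kappa^{j-1}\ell^j.
\end{equation}
In particular, if $\kappa\leq1$, then $\|\log(z_1\cdots z_m)\|$ is bounded in terms of $b$ and $\sum\|\log z_i\|$.

Second, large powers of commutators have short expressions.

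\begin{lem}\label{Powers}
Let $z$ be an iterated commutator of length $j$ with entries $x_1,\dots,x_j\in G$. Let $L_1,\dots,L_j$ be positive integers, and let $m$ be an integer with $|m|\leq\lambda L_1\cdots L_j$. Then $z^m$ is congruent modulo $G_{j+1}$ to a product of at most $C(j)(\lambda+1)$ elements $x_i^k$ with $|k|\leq L_i$.
\end{lem}

\begin{proof}
Expansion in the mixed base $L_1,\dots,L_j$ writes $|m|$ as a sum of at most $\lambda+j$ products $k_1\cdots k_j$ with $0\leq k_i\leq L_i$. The corresponding commutator of $x_1^{k_1},\dots,x_j^{k_j}$ is congruent to $z^{k_1\cdots k_j}$ modulo $G_{j+1}$.
\end{proof}

This yields a lower bound for growth, of the kind proved in \cite{LMTT}.

\begin{lem}\label{Growth}
Let $\Lambda$ be a lattice in $G$, with Hirsch length $h$ and growth degree $\gd$, and let $S\ni1$ be a finite symmetric generating set. For each $j$ choose commutators of length $j$ in $S$ which give a basis of $\fg_j/\fg_{j+1}$. Let $I_j$ be the index of the subgroup they generate in $(\Lambda\cap G_j)/(\Lambda\cap G_{j+1})$. Then
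$$\liminf_{m\to\infty}m^{-\gd}\#S^m\geq c(h)\prod_jI_j.$$
In particular $\omega(\Lambda)\geq c(h)$.
\end{lem}

\begin{proof}
Raise the chosen commutators of length $j$ to powers in $[0,m^j)$, multiply them together, and multiply by one of $I_j$ fixed coset representatives. For large $m$, Lemma \ref{Powers} gives a set $T_j\subset S^{C(h)m}\cap G_j$ of $I_jm^{jr_j}$ elements which are distinct modulo $G_{j+1}$. The products $t_1t_2\cdots$ with $t_j\in T_j$ are all distinct, as one sees by reducing modulo $G_2,G_3,\dots$ in turn. There are $m^{\gd}\prod I_j$ of them, and they lie in $S^{C(h)m}$.
\end{proof}

A $K$-approximate group is a finite symmetric subset $A\ni1$ of a group such that $A^2\subset XA$ for a symmetric set $X\subset A^3$ with $\#X\leq K$.

\begin{thm}\cite[Corollary 2.11]{BGT}\label{BGT}
For each $K$ there is an integer $J\geq2$ with the following property. For every $K$-approximate group $A$, there are a subgroup $\Gamma_0$ of the ambient group, a finite normal subgroup $H$ of $\Gamma_0$, generators $u_1,\dots,u_l$ of $\Gamma_0/H$ with $l\leq J$, and positive integers $L_1,\dots,L_l$, such that:
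\begin{enumerate}
\item $\Gamma_0/H$ is nilpotent of step at most $J$;
\item if $Q\subset\Gamma_0$ is the preimage of the set of words in which each $u_i$ and its inverse occur at most $L_i$ times in total, then $Q\subset A^4$, and $A\subset XQ$ for a set $X$ with $\#X\leq J$.
\end{enumerate}
\end{thm}

Let $J=J(n)$ be the integer associated with $2K$, where $K$ is as in Proposition \ref{Doubling}. Put $a=3J$, assume $\epsilon_0\leq a^{-2}$, and let $A=\Gamma(2a)$. A maximal disjoint family of sets $x\Gamma(a)$ with $x\in A^2$ has at most $K$ members, and the corresponding sets $xA$ cover $A^2$. So $A$ is a $2K$-approximate group. We fix the data given by Theorem \ref{BGT}. Discarding unneeded translates, we may assume $X\subset A^5$.

The sets $\Gamma(3)^m\Gamma_0$ increase strictly until they exhaust $\Gamma$, and $\Gamma(3)^J\subset A$ meets at most $J$ left cosets of $\Gamma_0$. It follows, after taking inverses, that
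\begin{equation}\label{cosets}
[\Gamma:\Gamma_0]\leq J,\qquad \Gamma=\Gamma_0\Gamma(3)^{J-1}.
\end{equation}
Thus every point of $\tM$ is within distance $3J-2$ of $\Gamma_0p$. Put
$$S=\{\gamma\in\Gamma_0:|\gamma|<6J\}.$$
Subdividing a geodesic into segments of length at most $1$ shows that
\begin{equation}\label{word}
\gamma\in S^{\lceil|\gamma|\rceil}\qquad(\gamma\in\Gamma_0).
\end{equation}
The $\Gamma_0$-translates of the connected open set $B(p,3J)$ cover the simply connected space $\tM$. By Macbeath's theorem \cite[Theorem I.8.10]{BH}, $\Gamma_0$ is therefore presented by the generators $S$ and the relations $ss'=s''$ which hold among them.

The next proposition provides the group $N$. Its main assertion is that \emph{every} element of $\Gamma_0$ with bounded image in $N$ is a short word. The reduction of dimension in the proof follows the method of Tessera and Tointon \cite{TT}, which extends an argument of Freiman and Bilu.

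\begin{prop}\label{Lattice}
There are a simply connected nilpotent Lie group $N$ with $\dim N\leq C$, a homomorphism $\rho$ with finite kernel from $\Gamma_0$ onto a lattice in $N$, and a norm on $\fn$ with $\|[x,y]\|\leq\|x\|\|y\|$, such that:
\begin{enumerate}
\item $\|\log\rho(s)\|\leq C$ for all $s\in S$;
\item if $\gamma\in\Gamma_0$ and $\|\log\rho(\gamma)\|\leq\lambda$, then $\gamma\in S^{C(n,\lambda)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the following data: a simply connected nilpotent Lie group $G$ of step at most $J$, a norm on $\fg$ with $\|[x,y]\|\leq\|x\|\|y\|$, a lattice $\Lambda\subset G$, a finite normal subgroup $H$ of $\Gamma_0$, and a surjective homomorphism $\pi:\Lambda\to\Gamma_0/H$. Write $\Lambda[\lambda]=\{x\in\Lambda:\|\log x\|\leq\lambda\}$. We call these data a \emph{model} with parameters $\lambda_0$ and $\Phi$ if
\begin{itemize}
\item[(a)] $\Lambda[\lambda_0]$ generates $\Lambda$, and $\pi(\Lambda[\lambda_0])$ contains the image of $S$;
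\item[(b)] for each $\lambda$, the preimage of $\pi(\Lambda[\lambda])$ in $\Gamma_0$ lies in $S^{\Phi(\lambda)}$.
\end{itemize}

\vspace{2mm}
\noindent{\bf Step 1} There is a model whose dimension and parameters are bounded in terms of $n$.
\vspace{2mm}

Append the images of the elements of $X\cap\Gamma_0$ to the list $u_i$, each with $L_i=1$. Let $\Lambda$ be the free nilpotent group of step $J$ on corresponding generators $x_i$, let $G$ be its Malcev completion, and put $\pi(x_i)=u_i$ and $e_i=\log x_i$. As the unit ball of $\fg$ take the symmetric convex hull of the vectors $L_ie_i$ and all their iterated brackets. This set is closed under brackets, so the norm has the required property. Since $S\subset(X\cap\Gamma_0)Q$, condition (a) follows from \eqref{BCH}.

Let $W=\{x_i^k:|k|\leq L_i\}\cup\{1\}$. The preimage of $\pi(W)$ lies in $A^5\cap\Gamma_0$, hence in $S^C$ by \eqref{word}. For (b) it is enough to prove
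$$\Lambda[\lambda]\cap G_j\subset W^{C(n,\lambda)}$$
by descending induction on $j$, the case $j=J+1$ being trivial. The basic commutators of length $j$ form a basis of the free abelian group $(\Lambda\cap G_j)/(\Lambda\cap G_{j+1})$ \cite[Theorem 11.2.4]{Hall}. Let $x\in\Lambda[\lambda]\cap G_j$. Each bracket of the $e_i$ is a combination, with bounded coefficients, of basic brackets of the same multidegree. So in the expansion of $x$, the exponent of a basic commutator with entries $x_{i_1},\dots,x_{i_j}$ is at most $C\lambda L_{i_1}\cdots L_{i_j}$ in absolute value. Lemma \ref{Powers} gives $y\in W^{C(n,\lambda)}$ with $y^{-1}x\in G_{j+1}$. By \eqref{BCH} we have $y^{-1}x\in\Lambda[C(n,\lambda)]$, and the induction hypothesis applies.

\vspace{2mm}
Given a model, use \eqref{BCH} to choose $\lambda_1$ such that every product of at most $\Phi(\lambda_0)+3$ elements of $\Lambda[\lambda_0]$ lies in $\Lambda[\lambda_1]$.

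\vspace{2mm}
\noindent{\bf Step 2} If $\ker\pi\cap\Lambda[\lambda_1]\neq\{1\}$, there is a model of smaller dimension whose parameters depend only on $n$, $\lambda_0$ and $\Phi$.
\vspace{2mm}

Start with a nontrivial element of this intersection. Taking at most $J-1$ successive commutators with elements of $\Lambda[\lambda_0]$, we reach a nontrivial $z\in\ker\pi$ which is central in $\Lambda$, and hence in $G$. It satisfies $\|\log z\|\leq\lambda_2$, with $\lambda_2$ depending only on $n,\lambda_0,\lambda_1$. Let $Z=\exp(\R\log z)$. Since $\langle z\rangle$ has finite index in $\Lambda\cap Z$, the central subgroup $\pi(\Lambda\cap Z)$ is finite. Let $H'$ be its preimage in $\Gamma_0$. Take $G'=G/Z$ with the quotient norm, the lattice $\Lambda'=\Lambda Z/Z$, and the induced map $\pi':\Lambda'\to\Gamma_0/H'$. Condition (a) persists.

Suppose that $\gamma H'=\pi'(x')$ with $x'\in\Lambda'[\lambda]$. Then $\gamma H=\pi(x)$ for some $x\in\Lambda$ lying over $x'$. Write $\log x=y+t\log z$ with $\|y\|\leq\lambda$. Multiplying $x$ by a power of $z$, we may assume $|t|\leq1$. Thus (b) holds with $\Phi'(\lambda)=\Phi(\lambda+\lambda_2)$.

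\vspace{2mm}
\noindent{\bf Step 3} Construction of $\rho$.
\vspace{2mm}

After boundedly many applications of Step 2 we have a model with $\ker\pi\cap\Lambda[\lambda_1]=\{1\}$ and with parameters bounded in terms of $n$. Let $N=G$. For $s\in S$ choose $\rho(s)\in\Lambda[\lambda_0]$ with $\pi\rho(s)=sH$. If $ss'=s''$, then $\rho(s)\rho(s')\rho(s'')^{-1}$ belongs to $\ker\pi\cap\Lambda[\lambda_1]$ and is trivial. So $\rho$ extends to a homomorphism $\Gamma_0\to\Lambda$ with $\pi\rho(\gamma)=\gamma H$. Its kernel lies in $H$, and (1) and (2) follow from (a) and (b).

It remains to see that $\rho$ is onto $\Lambda$. If $x\in\Lambda[\lambda_0]$, then $\pi(x)=s_1\cdots s_mH$ with $s_i\in S$ and $m\leq\Phi(\lambda_0)$. Again $x^{-1}\rho(s_1)\cdots\rho(s_m)$ belongs to $\ker\pi\cap\Lambda[\lambda_1]$, so $x\in\rho(\Gamma_0)$. These elements $x$ generate $\Lambda$.
\end{proof}

Write $F=\ker\rho$. The centralizer of $F$ in $\Gamma_0$ is nilpotent and has finite index. Hence $\Gamma$ is almost nilpotent, and its invariants $h$ and $\gd$ are those of $N$.

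\section{The Bracket Estimate}

Let $M_0=\tM/\Gamma_0$, so that $\diam(M_0)\leq6J$. Integrals and $L^q$ norms on $M_0$ are taken with respect to the weighted measure $\nu$, normalized to have mass $1$. Futaki, Li and Li \cite{FLL} proved that on a closed manifold of diameter at most $D_0$ with $\Ric_f\geq-\epsilon$, the first nonzero eigenvalue of $-\Delta_f$ is at least $\pi^2/D_0^2-\epsilon/2$. For small $\epsilon_0$ this gives
\begin{equation}\label{Poincare}
\int\phi^2-\Big(\int\phi\Big)^2\leq C\int|\nabla\phi|^2
\end{equation}
for Lipschitz functions on $M_0$. Let $\delta_f=\delta+\iota_{\nabla f}$ be the adjoint of $d$ with respect to $\nu$. For one-forms $\eta,\zeta$, the weighted Bochner formula (see \cite{Lott}) reads
\begin{equation}\label{Bochner}
\int\langle\nabla\eta,\nabla\zeta\rangle+\Ric_f(\eta,\zeta)=\int\langle d\eta,d\zeta\rangle+(\delta_f\eta)(\delta_f\zeta).
\end{equation}

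If $u:\tM\to N$ is smooth and $u(\gamma x)=\rho(\gamma)u(x)$, then $\theta=u^{-1}du$ descends to an $\fn$-valued one-form on $M_0$. We make this form coclosed, in the spirit of Chen's use of Hodge theory to construct flat nilpotent connections \cite{Chen}.

\begin{lem}\label{Gauge}
There is a smooth $\rho$-equivariant map $u:\tM\to N$ with $\delta_f\theta=0$.
\end{lem}

\begin{proof}
Smooth equivariant maps exist because $N$ is contractible. Suppose that $\delta_f\theta$ takes values in $\fn_j$. Since it has mean zero, there is $\phi:M_0\to\fn_j$ with $\Delta_f\phi=\delta_f\theta$. Replacing $u$ by $u\exp\phi$ changes $\theta$ to $\theta+d\phi$ plus a form with values in $\fn_{j+1}$. The new $\delta_f\theta$ thus takes values in $\fn_{j+1}$. Repeat until $\fn_j=0$.
\end{proof}

\begin{prop}\label{Bracket}{\bf (Bracket Estimate)}
Let $u$ be as in Lemma \ref{Gauge}. Then $\fn$ has a basis $e_1,\dots,e_h$ such that the components of $\theta=\sum\theta^ie_i$ are orthonormal in $L^2$ and
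\begin{equation}\label{Gram}
\int|\langle\theta^i,\theta^j\rangle-\delta_{ij}|\leq C\sqrt\epsilon.
\end{equation}
Moreover $h\leq n$, and \eqref{bracket} holds for the inner product in which the $e_i$ are orthonormal.
\end{prop}

\begin{proof}
Recall that $h\leq C$. Regard $\fn^*$ as the space of left invariant one-forms on $N$. By nilpotency it has a basis $\xi^1,\dots,\xi^h$ with $d\xi^{k+1}\in\bigwedge^2\operatorname{span}(\xi^1,\dots,\xi^k)$. This property survives triangular changes of basis. Put $\theta^i=u^*\xi^i$ and $q_k=2^{h-k+1}$. We show by induction on $k$ that, after such a change, $\theta^1,\dots,\theta^k$ are orthonormal in $L^2$, the coefficients of $d\xi^1,\dots,d\xi^k$ are bounded by $C\sqrt\epsilon$, and
\begin{equation}\label{induction}
\|\nabla\theta^i\|_2\leq C\sqrt\epsilon,\qquad \|\theta^i\|_{q_k}\leq C\qquad(i\leq k).
\end{equation}

These statements imply \eqref{Gram} for $i,j\leq k$. Indeed, let $\alpha$ be a linear combination of $\theta^1,\dots,\theta^k$ with $\|\alpha\|_2=1$. By \eqref{Poincare} and Kato's inequality, the variance of $|\alpha|$ is at most $C\epsilon$. Hence $\||\alpha|-1\|_2\leq C\sqrt\epsilon$ and $\||\alpha|^2-1\|_1\leq C\sqrt\epsilon$, and we polarize. In particular, for small $\epsilon_0$ the matrix $(\langle\theta^i,\theta^j\rangle)_{i,j\leq k}$ is at least $\frac12 I$ on a set of measure at least $\frac12$. This forces $k\leq n$. So the proposition follows from the case $k=h$, with $e_i$ the dual basis.

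The case $k=0$ is empty. Assume the statements for some $k<h$, and write $\Theta=(\theta^1,\dots,\theta^k)$. Subtract a combination of $\xi^1,\dots,\xi^k$ from $\xi^{k+1}$ so that $\eta=\theta^{k+1}$ is orthogonal to $\theta^1,\dots,\theta^k$. If $d\xi^{k+1}=\sum_{i<j\leq k}b_{ij}\xi^i\wedge\xi^j$, then
$$\delta_f\eta=0,\qquad d\eta=\sum_{i<j\leq k}b_{ij}\theta^i\wedge\theta^j.$$
Put $b=(\sum b_{ij}^2)^{1/2}$.

\vspace{2mm}
\noindent{\bf Step 1} We have $b\leq C\sqrt\epsilon\,\|\eta\|_2$, and $\eta\neq0$.
\vspace{2mm}

Let $X_i$ be the vector field dual to $\theta^i$. Since $\delta_f\theta^i=0$,
$$\delta_f(\theta^i\wedge\theta^j)=\nabla_{X_j}\theta^i-\nabla_{X_i}\theta^j.$$
The potential does not appear on the right, and $|\delta_fd\eta|\leq Cb|\Theta||\nabla\Theta|$. Put $\chi=(1+|\Theta|^2)^{-1}$. Using $|d\eta|\leq Cb|\Theta|^2$ and $|\nabla\chi|\leq2\chi^2|\Theta||\nabla\Theta|$, we get $|\delta_f(\chi\,d\eta)|\leq Cb|\nabla\Theta|$. On the set where $(\langle\theta^i,\theta^j\rangle)$ lies between $\frac12I$ and $2I$ we have $\chi|d\eta|^2\geq cb^2$. By \eqref{Gram} this set has measure at least $\frac12$. Therefore
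$$cb^2\leq\int\chi|d\eta|^2=\int\langle\eta,\delta_f(\chi\,d\eta)\rangle\leq Cb\sqrt\epsilon\,\|\eta\|_2,$$
which is the required inequality.

If $\eta=0$, it follows that $d\xi^{k+1}=0$. Then $\xi^{k+1}$ is the differential of a nontrivial homomorphism $N\to\R$ whose composition with $u$ is constant. By equivariance this homomorphism vanishes on the lattice $\rho(\Gamma_0)$, which is impossible.

We may now rescale $\xi^{k+1}$ so that $\|\eta\|_2=1$. Then $b\leq C\sqrt\epsilon$.

\vspace{2mm}
\noindent{\bf Step 2} We have $\|\nabla\eta\|_2\leq C\sqrt\epsilon$ and $\|\eta\|_{q_{k+1}}\leq C$.
\vspace{2mm}

Let $q\in\{2,4,8,\dots,q_{k+1}\}$. Since $2q\leq q_k$ and $\|\eta\|_q\geq1$, \eqref{induction} gives $\|d\eta\|_q\leq C\sqrt\epsilon\,\|\eta\|_q$. Taking $\zeta=|\eta|^{q-2}\eta$ in \eqref{Bochner}, we find
$$\int|\eta|^{q-2}|\nabla\eta|^2\leq\epsilon\int|\eta|^q+C\int|\eta|^{q-2}|d\eta||\nabla\eta|.$$
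By the inequalities of Young and H\"older,
\begin{equation}\label{Moser}
\int|\eta|^{q-2}|\nabla\eta|^2\leq2\epsilon\|\eta\|_q^q+C\|d\eta\|_q^2\|\eta\|_q^{q-2}\leq C\epsilon\|\eta\|_q^q.
\end{equation}
For $q=2$ this is the first claim. For $q\geq4$, apply \eqref{Poincare} to $|\eta|^{q/2}$ and use \eqref{Moser} to obtain
$$\|\eta\|_q^q\leq\|\eta\|_{q/2}^q+C\epsilon\|\eta\|_q^q.$$
For small $\epsilon_0$ this gives $\|\eta\|_q\leq2\|\eta\|_{q/2}$, and the second claim follows. The induction is complete.
\end{proof}

We give $N$ the left invariant metric defined by this inner product. Its norm $|\cdot|$ is dual to the norm $\xi\mapsto\|u^*\xi\|_2$ on $\fn^*$. The norm $\|\cdot\|$ on $\fn$ continues to be that of Proposition \ref{Lattice}.

\section{Proofs of Theorems \ref{Model}, \ref{Volume} and \ref{Abelian}}

The norm $\|\cdot\|$ controls word length, while $|\cdot|$ satisfies the bracket estimate. To compare them we follow the flows of the vector fields $X_i$ dual to the $\theta^i$. Measure preserving flows of almost parallel fields are also a central tool in \cite{KW}.

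\begin{proof}[Proof of Theorem \ref{Model}]
Only \eqref{QI} remains. Apply Lemma \ref{Displacement} with $t=1$ to the $\Gamma_0$-equivariant map $w=(\mathrm{id},u):\tM\to\tM\times N$, for which $\int|dw|\,d\nu\leq1+\sqrt n$. For a sufficiently large $R=R(n)$ we obtain a point $x_0$, which we may take in $B(p,3J)$, such that $E=\{y:\dist(w(x_0),w(y))<R\}$ satisfies
$$P_11_{\tM\setminus E}(x_0)\leq\tfrac1{100}e^{-2(12J)^2}.$$
By \eqref{Harnack},
\begin{equation}\label{good}
P_11_{\tM\setminus E}\leq\tfrac1{10}\qquad\text{on }B(x_0,12J).
\end{equation}
Let $\Omega$ be the image of $E$ in $M_0$. Every point of $M_0$ has a lift in $B(x_0,12J)$, and the heat semigroup of $M_0$ preserves $\nu$. So \eqref{good} implies $\nu(M_0\setminus\Omega)\leq\frac1{10}$.

We may assume $u(x_0)=1$. Indeed, replacing $u$ by $uz$ for a constant $z\in N$ replaces $\theta$ by $\mathrm{Ad}_{z^{-1}}\theta$. With the basis $\mathrm{Ad}_{z^{-1}}e_i$, the forms $\theta^i$ and the structure constants are unchanged. Right translation by $z$ is an isometry from the old metric on $N$ to the new one, so $E$ is unchanged as well.

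\vspace{2mm}
\noindent{\bf Step 1} The upper bound in \eqref{QI} holds, and $\rho(\Gamma_0)$ is $C$-dense in $N$.
\vspace{2mm}

Let $s\in S$, so that $sx_0\in B(x_0,12J)$. By \eqref{good} and invariance, both $E$ and $sE$ have mass at least $\frac9{10}$ for the probability measure $p_1(sx_0,\cdot)\mu$. Hence they meet, and
$$\dist_N(1,\rho(s))=\dist_N(u(x_0),u(sx_0))\leq2R.$$
Together with \eqref{word} this gives the upper bound.

Choose commutators $z_1,\dots,z_{r_j}$ of length $j$ in $\rho(S)$ which give a basis of $\fn_j/\fn_{j+1}$. By \eqref{BCH}, $|\log z_i|\leq C$. Taking integer parts of coordinates in this basis, we write any element of $N_j$ as $\rho(\gamma)z'\exp y$ with $z'\in N_{j+1}$ and $|y|\leq C$. Doing this for $j=1,2,\dots$ proves the density.

\vspace{2mm}
\noindent{\bf Step 2} We have $\|x\|\leq C|x|$ for all $x\in\fn$.
\vspace{2mm}

Let $e=\sum a_ie_i$ be a unit vector and let $Y=\sum a_iX_i$. The flow $\varphi_t$ of $Y$ preserves $\nu$, because $\delta_f\theta^i=0$. By Proposition \ref{Bracket},
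$$\int|Y|\leq1,\qquad \int|\theta(Y)-e|\leq C\sqrt\epsilon.$$
Put $T=2R+3$. If $\epsilon_0$ is small, then by invariance of $\nu$ and Markov's inequality each of the four conditions
$$x\in\Omega,\qquad \varphi_Tx\in\Omega,\qquad \int_0^T|Y|(\varphi_tx)\,dt\leq10T,\qquad \int_0^T|\theta(Y)-e|(\varphi_tx)\,dt\leq1$$
fails on a set of measure at most $\frac1{10}$. Choose $x$ satisfying all four. Its trajectory lifts to a curve from some $y\in E$ to $\gamma y'$, with $y'\in E$ and $\gamma\in\Gamma_0$. Then $|\gamma|\leq10T+2R+6J$. By \eqref{word}, Proposition \ref{Lattice}(1) and \eqref{BCH},
$$\|\log\rho(\gamma)\|\leq C_1(n).$$

Form a curve $\alpha$ in $N$ from $1$ to $\rho(\gamma)$ as follows. Join $1$ to $u(y)$ by a curve of length at most $R$, follow the image of the lifted trajectory under $u$, and join $\rho(\gamma)u(y')$ to $\rho(\gamma)$ by a curve of length at most $R$. On the middle piece $\alpha^{-1}\alpha'=\theta(Y)$. The total length is at most $2R+T+1$. Apply \eqref{BCH} to the norm $|\cdot|$, with $\kappa=C\sqrt\epsilon$. For small $\epsilon_0$ we get
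$$\langle\log\rho(\gamma),e\rangle\geq T-1-2R-C\sqrt\epsilon\geq1.$$
So the support function of the convex body $\{\|x\|\leq C_1\}$ is at least $1$ in every unit direction $e$. This body therefore contains $\{|x|\leq1\}$.

\vspace{2mm}
\noindent{\bf Step 3} The lower bound in \eqref{QI} holds.
\vspace{2mm}

Let $\gamma\in\Gamma_0$ and $\ell=\dist_N(1,\rho(\gamma))$. Subdivide a geodesic in $N$ and use the density from Step 1. This gives $\gamma=\gamma_1\cdots\gamma_m$ with $1\leq m\leq\ell+1$ and $\dist_N(1,\rho(\gamma_i))\leq C$. By \eqref{BCH} and Step 2, $\|\log\rho(\gamma_i)\|\leq C$. By Proposition \ref{Lattice}(2), $|\gamma_i|\leq C$. Hence $|\gamma|\leq C(\ell+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Volume}]
We know that $\Gamma$ is almost nilpotent and $h\leq n$, so $\gd\leq n^2$. Let $\beta(r)$ be the volume of a ball of radius $r$ in $N$, a point having volume $1$ if $h=0$. In exponential coordinates the volume is Lebesgue measure, so $\beta(1)\geq c$. Let $\dist_N(1,z)\leq r$. By \eqref{BCH} and \eqref{bracket}, the component of $\log z$ in the orthogonal complement of $\fn_{j+1}$ in $\fn_j$ has norm at most $Cr(1+\sqrt\epsilon\,r)^{j-1}$. Thus
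$$\beta(r)\leq Cr^h(1+\sqrt\epsilon\,r)^{\gd-h}.$$

Let $\tau$ be the covolume of $\rho(\Gamma_0)$. By Step 1 above, this lattice has a fundamental domain within distance $C$ of $1$. Counting its translates, and using \eqref{QI} and \eqref{cosets}, we find $C_2=C_2(n)$ such that
$$\#\Gamma(r)\leq J\,\#F\,\frac{\beta(C_2r)}\tau\quad(r\geq1),\qquad\qquad \#\Gamma(C_2)\geq\#F\,\frac{\beta(1)}\tau.$$
Proposition \ref{Abs} gives $\V(M)\,\#\Gamma(C_2)\leq C$. Combining these inequalities,
\begin{equation}\label{orbit}
\V(M)\,\#\Gamma(r)\leq Cr^h(1+\sqrt\epsilon\,r)^{\gd-h}\qquad(r\geq1).
\end{equation}
Since $p$ was arbitrary, \eqref{cover} follows from \eqref{count}. Next, $\Gamma(3)^m\subset\Gamma(3m)$. Put $r=3m$ in \eqref{orbit}, divide by $m^{\gd}$ and let $m\to\infty$. The result is $\V(M)\,\omega(\Gamma)\leq C\epsilon^{(\gd-h)/2}$.

Finally, let $\Sigma\ni1$ be any finite symmetric generating set of $\Gamma$. By Schreier's lemma, $\Sigma_0=\Sigma^{2J-1}\cap\Gamma_0$ generates $\Gamma_0$. For large $m$ we have $F\subset\Sigma^m$, so $\#\Sigma^{2Jm}\geq\#F\cdot\#\rho(\Sigma_0)^m$. Lemma \ref{Growth} now gives
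\begin{equation}\label{omega}
\omega(\Gamma)\geq c\,\#F\geq c.
\end{equation}
This completes the proof of \eqref{main} and of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Step}]
Put $\epsilon=c_0v^{4/(s(s+1))}$ with $c_0\leq\epsilon_0$. If $N$ has step at least $s+1$, then $\gd-h=\sum(j-1)r_j\geq s(s+1)/2$. Theorem \ref{Volume} then gives
$$v\leq C\epsilon^{s(s+1)/4}\leq C\sqrt{c_0}\,v,$$
which is false for small $c_0=c_0(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Abelian}]
By the case $s=1$ of Corollary \ref{Step}, $\Gamma$ is almost abelian and $\rho(\Gamma_0)\cong\Z^h$. By \eqref{main} and \eqref{omega}, $\#F\leq C/v$. A finite subgroup of $\Gamma$ meets $\Gamma_0$ inside $F$, so it has order at most $J\,\#F\leq C/v$. This also gives the index bound when $h=0$.

Let $h\geq1$. Each conjugacy class of $\Gamma_0$ lies in a coset of $F$, so each centralizer has index at most $\#F$. Put $Z_0=\Gamma_0$. For $j=1,\dots,h$, choose $a_j\in Z_{j-1}$ such that $\rho(a_1),\dots,\rho(a_j)$ is part of a basis of $\rho(Z_{j-1})$, and let $Z_j$ be the centralizer of $a_j$ in $Z_{j-1}$. The construction can be continued, because $Z_j$ contains $a_1,\dots,a_j$ and their images are still part of a basis of the finite index sublattice $\rho(Z_j)$. The elements $a_1,\dots,a_h$ commute and generate a group which $\rho$ maps isomorphically onto $\rho(Z_{h-1})$. This group has index at most $\#F$ in $Z_{h-1}$, and hence at most $J(\#F)^h\leq Cv^{-h}$ in $\Gamma$.
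\end{proof}

\section{Sharpness of the Estimates}

For the first part of Theorem \ref{Sharp} we use the familiar almost flat metrics on a nilmanifold. We choose them so that the constants do not depend on the lattice.

\begin{proof}[Proof of Theorem \ref{Sharp}(1)]
Let $N$ be the Malcev completion of $\Gamma$ and let $V_j=\fn_j/\fn_{j+1}$. Choose a generating set $S$ with $\liminf m^{-\gd}\#S^m\leq2\omega(\Gamma)$. Choose elements of $S$ which give a basis of $V_1$, and declare this basis orthonormal. Give $V_j$ the quotient inner product for the surjection
$$V_1^{\otimes j}\to V_j,\qquad x_1\otimes\cdots\otimes x_j\mapsto[\dots[x_1,x_2],\dots,x_j].$$
By the Jacobi identity, the bracket $V_i\otimes V_j\to V_{i+j}$ is induced by a signed sum of $2^{j-1}$ permutations of the tensor factors. So its norm is at most $C(h)$.

In orthonormal bases, the matrix of $V_1^{\otimes j}\to V_j$ has orthonormal rows. By the Cauchy-Binet formula the squares of its maximal minors sum to $1$. Hence some $r_j$ commutators of length $j$ in $S$ span a parallelepiped of volume at least $c(h)$ in $V_j$. Let $\tau_j$ be the covolume of the image of $\Gamma\cap N_j$ in $V_j$. In the notation of Lemma \ref{Growth} we have $I_j\tau_j\geq c(h)$, and that lemma gives
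$$\prod_j\tau_j\geq c(h)/\omega(\Gamma).$$

Choose complements to identify $\fn$ with $\bigoplus V_j$. Make the summands orthogonal, and multiply lengths in $V_j$ by $t^{j-1}$, where $t>0$ is small. The component $V_i\times V_j\to V_k$ of the bracket vanishes for $k<i+j$, and otherwise its norm is multiplied by $t^{k-i-j+1}$. So the bracket has norm at most $C(h)t+O(t^2)$, where only the second term depends on $\Gamma$ and our choices. For small $t$, the nilmanifold $Y=\Gamma\backslash N$ therefore satisfies
$$|\sec|\leq C(h)t^2,\qquad \vol(Y)=t^{\gd-h}\prod_j\tau_j.$$
Every element of $N$ has the form $\gamma\exp(y_b)\cdots\exp(y_1)$, where $b$ is the step, $\gamma\in\Gamma$, $y_1$ lies in the unit cube of $V_1$, and $y_j$ lies in a fixed bounded subset of $V_j$. Hence $\diam(Y)\leq\sqrt h+O(t)$. Let $M=Y$ if $n=h$, and $M=Y\times S^{n-h}$ otherwise. Rescale by a dimensional constant so that $\diam(M)\leq1$, and take $t=c(n)\sqrt\epsilon$.
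\end{proof}

For the second part we let the nilmanifold expand over a region where $f$ is large.

\begin{proof}[Proof of Theorem \ref{Sharp}(2)]
Let $m=\dim Y$. By the preceding proof, $Y$ has a metric $g_Y$ with $\Ric_Y\geq-\epsilon$ and diameter at most $1$. For a metric $g_B$ and functions $w,\phi$ on $B=S^2$, put
$$g=g_B+e^{2w}g_Y,\qquad f=\phi+mw.$$
The warped product formulas give
\begin{equation}\label{warp}
\Ric_f=\big(\Ric_B+\Hess\phi-m\,dw\otimes dw\big)\oplus\big(\Ric_Y-(\Delta_\phi w)e^{2w}g_Y\big).
\end{equation}

Define
$$\Psi(s)=\int_0^s\exp\Big(-\frac{t^2}{s_0^2-t^2}\Big)dt\qquad(0\leq s\leq s_0),$$
with $s_0$ chosen so that $\Psi(s_0)=1$, and put $\Psi=1$ on $[s_0,\infty)$. This function is smooth, has a smooth odd extension across $0$, and satisfies $\Psi'(0)=1$. Since $\Psi(s)\leq s$, we have $-\Psi''\geq2s_0^{-2}\Psi\Psi'$. Fix a smooth nondecreasing function $\chi$ on $\R$ which is $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$. For a large parameter $T$ put
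$$A_0=\frac T\epsilon\max(\chi')^2,\qquad A_1=A_0+2mT^2,\qquad a=\frac2{s_0^2A_1}.$$
We may assume $as_0\leq\frac14$. For $0\leq r\leq4$ let
$$\psi(r)=\Psi\Big(\frac{\min\{r,4-r\}}a\Big),\qquad g_B=dr^2+a^2\psi(r)^2d\vartheta^2.$$
This is a smooth metric on $S^2$, with Gauss curvature $-\psi''/\psi\geq A_1|\psi'|$. Put
$$U=T\chi^2,\qquad A(r)=A_0\chi(r+1)+m\int_0^rU^2\psi,\qquad w=\int_0^rU\psi,\qquad \phi=\int_0^rA\psi.$$
The functions $w$ and $\phi$ vanish near $r=0$ and are even in $4-r$ near $r=4$. So they are smooth on $S^2$.

Since $0\leq A\leq A_1$, $0\leq\psi\leq1$ and $A'\geq mU^2\psi$, the first summand in \eqref{warp} is
$$\Big(-\frac{\psi''}\psi+A\psi'\Big)g_B+(A'\psi-mU^2\psi^2)\,dr^2\geq0.$$
For the second summand, we have
$$\Delta_\phi w=U'\psi+2U\psi'-AU\psi^2.$$
Here $U\psi'\leq0$ everywhere, and $U'$ is supported in $[2,3]$. On that interval $\psi=1$ and $A\geq A_0$, so
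$$U'=2T\chi\chi'\leq\epsilon+\epsilon^{-1}T^2\chi^2(\chi')^2\leq\epsilon+AU.$$
Thus $\Delta_\phi w\leq\epsilon$. As $w\geq0$, \eqref{warp} gives $\Ric_f\geq-2\epsilon$.

Every point is within distance $4$ of the fiber over $r=0$, which is isometric to $(Y,g_Y)$. So $\diam(M)\leq9$. For $\frac72\leq r\leq\frac{15}4$ we have $\psi=1$ and $w\geq T/2$, and hence
$$\vol(M)\geq\tfrac\pi2\,a\,e^{mT/2}\vol(Y).$$
For fixed $\epsilon$ the number $a$ is of order $T^{-2}$, so the right side tends to infinity with $T$. Since $\epsilon$ was arbitrary, dividing distances by $9$ completes the proof.
\end{proof}

\end{document}
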